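# Invariants and equivalence of register automata with arithmetic are PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Lengál, Tan and Wu showed that the invariant problem for register automata with linear arithmetic is in EXPTIME. We prove that it is PSPACE-complete. This remains true when the coefficients of the updates are polynomials in the input and the registers, and the invariants are polynomial equations given by circuits. Equivalence and commutativity are also PSPACE-complete for automata of bounded ambiguity, and for nondeterministic copyless automata when outputs are counted with multiplicity. We further show that equivalence of weighted register automata is PSPACE-complete, settling a question of Bojańczyk, Fijalkow, Klin and Moerman. All the upper bounds follow from a new small-witness theorem for register automata whose weights are polynomials in the data.

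## 1. Introduction

### The model

An *arithmetic register automaton* (ARA) reads words over $\mathbb Q$. It has finitely many states, one of them initial. It has registers $x_1,\dots,x_k$ with $k\ge1$ and data variables $y=(y_1,\dots,y_l)$, all with rational initial values. We write $x_0$ for the current input letter. A *guard* is a Boolean formula over comparisons $x_i\le x_j$.

The automaton has finitely many transitions and final rules.

- A *transition* has a source state, a target state, a guard and a map $r:\{1,\dots,k\}\to\{0,\dots,k\}$. It simultaneously performs
$$x_i:=x_{r(i)},\qquad y:=B(x_0,\dots,x_k)\,y+f(x_0,\dots,x_k).$$
- A *final rule* has a state, a guard on $x_1,\dots,x_k$, and an output $h(x_1,\dots,x_k,y)$.

The output $h$ and the entries of the matrix $B$ and vector $f$ are polynomials. They are given by arithmetic circuits with rational constants in binary.

A *run* on a word of length $n$ consists of $n$ enabled transitions from the initial configuration, followed by an enabled final rule. Let $A(w)$ be the set of outputs of the runs on $w$. The automaton is *$b$-ambiguous* if no word has more than $b$ runs.

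The model $\mathrm{RA}_{\mathbb Q}$ of [1] is the special case where $B$ is constant, $f$ and $h$ are affine, all coefficients are written explicitly, and each state has at most one final rule, which is unguarded. It is *copyless* if every $B$ is a 0–1 matrix with at most one 1 in each column.

We consider four problems.

- **Non-zero:** does some run have a non-zero output?
- **Invariant:** given a state $q$ and circuits $P_1,\dots,P_m$ in $(x,y)$, do they all vanish on every reachable configuration with state $q$? In [1] the $P_i$ are affine and the complement is stated.
- **Equivalence:** is $A(w)=A'(w)$ for all $w$?
- **Commutativity:** is $A(w)$ always unchanged by permuting the letters of $w$?

The *multiset* versions of the last two problems count each output as often as there are runs producing it.

### Previous results

The main theorem of [1] puts the non-zero and affine invariant problems for $\mathrm{RA}_{\mathbb Q}$ in EXPTIME. The same bound holds for equivalence and commutativity of deterministic $\mathrm{RA}_{\mathbb Q}$. These problems are PSPACE-hard already for deterministic copyless automata [1, 3]. In the bit model, [1] gives a matching upper bound only for copyless automata. For nondeterministic automata, even copyless ones, equivalence and commutativity are undecidable [1].

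Bojańczyk, Fijalkow, Klin and Moerman [2] studied weighted register automata. These sum over runs, but their weights depend only on comparisons between data values. They proved that equivalence is in EXPTIME, noted PSPACE-hardness, and left the exact complexity open [2, §3]. Later work [4, 5, 6] treats other data domains and related models. To my knowledge, neither EXPTIME bound has been improved.

### New results

**Theorem 1.** The following problems are PSPACE-complete in the bit model.

- **(a)** The non-zero and invariant problems for ARA, and in particular for $\mathrm{RA}_{\mathbb Q}$.
- **(b)** Equivalence and commutativity of $b$-ambiguous ARA, with $b$ given in unary. This includes deterministic $\mathrm{RA}_{\mathbb Q}$.
- **(c)** Multiset equivalence and multiset commutativity of nondeterministic copyless $\mathrm{RA}_{\mathbb Q}$, with no bound on ambiguity.
- **(d)** Equivalence of the weighted register automata of [2], with rational weights, over $(\mathbb Q,<)$ or $(\mathbb N,=)$.

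The lower bounds follow from the results just cited. The upper bounds are new.

Part (d) and the original affine case of (a) could be obtained from the length bounds of [1, 2] and the method of Section 6. The general theorem needs more, because it combines sums over runs with arithmetic on the data. The small-model argument of [1] follows a single run. The argument of [2] needs invariance under order automorphisms, which arithmetic destroys.

We separate the position of a letter in the order from its numerical value. We show that a witness of length $n$ can be chosen to need only polylogarithmically many numerical values. A fixed small set of values restores enough symmetry to apply [2]. This bounds the length $n$ of a shortest witness by a power of $\log n$, and hence bounds $n$.

All logarithms are to base 2.

## 2. Polynomially weighted automata

A *polynomially weighted automaton* (PWA) $W$ has states, registers with initial values, transitions and final rules as above, but no data variables or outputs. Instead:

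- every state has a rational initial weight;
- every transition has a weight that is a polynomial in $x_0,\dots,x_k$;
- every final rule has a weight that is a polynomial in $x_1,\dots,x_k$.

All coefficients are rational. A run may start in any state. Its weight is the product of its initial weight, its transition weights and its final weight. The value $W(w)$ is the sum of the weights of all runs on $w$.

The input domain is $\Omega=\mathbb Q$. We also allow a *positive variant*, in which the inputs and initial register values lie in $\Omega=\mathbb Q_{>0}$. In that variant "polynomial" means Laurent polynomial, so negative exponents are allowed. Sections 2–6 cover both variants.

Let $Q$ be the state set and $N=|Q|$. Let $D\ge1$ bound the sum of the absolute values of the exponents in each monomial of each weight. Let $|W|$ be the description length, with polynomials written as lists of monomials and exponents in unary.

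**Theorem 2.** Let $\beta=k+\lceil\log 2ND\rceil$.

1. If $W$ is not identically zero, then it is non-zero on a word of length at most $L=N(4\beta)^{8k}$.
2. Whether $W$ is identically zero can be decided in space $(k+\log|W|)^{O(1)}$.

### Symbolic values

Let $C$ be the set of initial register values, so $|C|\le k$. It cuts $\Omega$ into $|C|+1$ open intervals, called *gaps*.

An *abstract word* is a word over any linear order $U$ that contains $C$ as a suborder. Its *atoms* are its letters outside $C$. Guards use only the order, so runs on abstract words are well defined.

Introduce an indeterminate $z_u$ for each $u\in U\setminus C$, and put $z_c=c$ for $c\in C$. In the weights, give a letter or register content $u$ the value $z_u$. Summing over the runs on an abstract word $w$ then gives a polynomial $P_w$ in the variables of its atoms. Call $w$ a *witness* if $P_w\neq0$.

Up to renaming variables, $P_w$ depends only on the order type of $w$ over $C$. If $|w|=n$, every exponent in the weight of a run, or of part of a run, lies in $[-(n+1)D,(n+1)D]$. The number of integers in this interval is
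$$E(n)=2(n+1)D+1.$$

**Lemma 3.** Every $w\in\Omega^*$ with $W(w)\ne0$ is a witness. Conversely, suppose there is a witness of length $n$. If $G\subseteq\Omega$ contains $C$ and at least $nE(n)$ points of each gap, then $W$ is non-zero on some word in $G^n$.

*Proof.* For $w\in\Omega^*$, the number $W(w)$ is $P_w$ evaluated at $z_u=u$. This proves the first claim.

Now let $w$ be a witness of length $n$. For each atom $u$, choose a set $G_u\subseteq G$ of $E(n)$ points in the corresponding gap, so that $G_u$ lies entirely below $G_{u'}$ whenever $u<u'$. Replacing each atom $u$ by any $d_u\in G_u$ preserves the order type. So the resulting word has value $P_w((d_u)_u)$.

The exponents of each variable in $P_w$ lie among $E(n)$ consecutive integers. By the univariate root bound and induction on the number of variables, $P_w$ does not vanish on all of $\prod_uG_u$. ∎

## 3. Witnesses of small width

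Splitting runs at the configuration reached after a prefix $u$ gives
$$P_{uv}=\sum_{(q,\mathbf r)}F_{q,\mathbf r}(u)\,H_{q,\mathbf r}(v).\tag{1}$$
Here $\mathbf r$ ranges over $k$-tuples whose entries are letters of $u$ or elements of $C$. The polynomial $F_{q,\mathbf r}(u)$ is the total weight of the partial runs on $u$ that end in $(q,\mathbf r)$. The polynomial $H_{q,\mathbf r}(v)$ is the total weight of the continuations from $(q,\mathbf r)$ on $v$, including the final rule.

The next proof uses an alternating sum related to the "cogs" of [2].

**Lemma 4.** Among the witnesses of length $n$, let $w$ have the largest number of distinct atoms. Then for every factorisation $w=uv$, at most $k$ atoms occur in both $u$ and $v$.

*Proof.* Suppose distinct atoms $a_0,\dots,a_k$ occur in both. Extend the order by inserting a new element $a_i'$ immediately after each $a_i$. For $I\subseteq\{0,\dots,k\}$, let $v_I$ be $v$ with $a_i$ replaced by $a_i'$ for all $i\in I$. Let $\theta$ substitute $z_{a_i}$ for $z_{a_i'}$, for all $i$. We claim that
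$$\sum_I(-1)^{|I|}\,\theta(P_{uv_I})=0.\tag{2}$$

Fix $(q,\mathbf r)$ in (1). The tuple $\mathbf r$ has $k$ entries, so it omits some $a_i$. It also contains no primed element.

Let $i\notin I$. Replacing $a_i$ by $a_i'$ fixes $\mathbf r$ and takes $v_I$ to $v_{I\cup\{i\}}$. It preserves all comparisons among the entries of $\mathbf r$ and $v_I$, since $a_i'$ is not among them and nothing lies between $a_i$ and $a_i'$. Thus the same continuations are enabled on both words, and their weights agree after applying $\theta$. Hence
$$\theta(H_{q,\mathbf r}(v_I))=\theta(H_{q,\mathbf r}(v_{I\cup\{i\}})).$$
The contributions of $(q,\mathbf r)$ to (2) therefore cancel in pairs, proving the claim.

The term $I=\emptyset$ of (2) is $P_w\ne0$. So $uv_I$ is a witness for some $I\ne\emptyset$. It contains every atom of $w$, because each $a_i$ still occurs in $u$, and it contains a new atom. This contradicts the choice of $w$. ∎

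Say that a polynomial $P(z_1,\dots,z_m)$ has *width at most $R$* if, for every $1\le j<m$, it is a sum of at most $R$ products $F(z_1,\dots,z_j)\,H(z_{j+1},\dots,z_m)$.

**Lemma 5.** Let $w$ be as in Lemma 4, and number its atoms by first occurrence. Then $P_w$ has width at most
$$R=N(n+k)^kE(n)^{2k}.$$

*Proof.* Cut $w=uv$ just before the first occurrence of atom $j+1$. The atoms of $u$ are exactly the first $j$. The sum (1) has at most $N(n+k)^k$ terms, and each $F_{q,\mathbf r}(u)$ involves only $z_1,\dots,z_j$.

The factor $H_{q,\mathbf r}(v)$ involves at most $2k$ of these variables: at most $k$ from $\mathbf r$, and at most $k$ from $v$ by Lemma 4. Expand it in these variables. This gives at most $E(n)^{2k}$ monomials, with coefficients that involve only $z_{j+1},\dots,z_m$. Move each monomial into the left factor. ∎

## 4. Non-roots with few distinct coordinates

The following lemma is essentially the lower bound of Forbes, Shpilka, Tzameret and Wigderson [7] for multiples computed by read-once oblivious branching programs. We include a proof.

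**Lemma 6.** Let $K$ be a field, let $s=(s_1,\dots,s_e)$ and $t=(t_1,\dots,t_e)$, and let $F\in K[s,t]$ be non-zero. Suppose that, for each $i$, the substitution $s_i:=t_i$ makes $F$ zero. If $F$ is a sum of $R$ products $g(s)h(t)$, then $R\ge2^e$.

*Proof.* Write $F=\sum c_{\alpha,\delta}\,s^\alpha t^\delta$. The matrix $(c_{\alpha,\delta})$ has rank at most $R$.

Let $\gamma$ be the lexicographically largest value of $\alpha+\delta$ with $c_{\alpha,\delta}\ne0$, and let $S=\{\alpha:c_{\alpha,\gamma-\alpha}\ne0\}$. The submatrix $(c_{\alpha,\gamma-\alpha'})_{\alpha,\alpha'\in S}$ has non-zero diagonal entries. Its entries with $\alpha$ lexicographically above $\alpha'$ vanish, by the choice of $\gamma$. So it is triangular and invertible, and $R\ge|S|$.

The substitution $s_i:=t_i$ preserves the vector $\alpha+\delta$ of each monomial. It therefore kills the part of $F$ with $\alpha+\delta=\gamma$. Setting all $t_j=1$ in that part gives a non-zero polynomial $H(s)$ with $|S|$ monomials that vanishes under each substitution $s_i:=1$.

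Such a polynomial has at least $2^e$ monomials, by induction on $e$. The case $e=0$ is clear. For $e\ge1$, write $H=\sum_jH_j(s_1,\dots,s_{e-1})s_e^j$. Since $\sum_jH_j=0$, at least two $H_j$ are non-zero. Each vanishes under $s_i:=1$ for $i<e$, so each has at least $2^{e-1}$ monomials. ∎

**Lemma 7.** Let $m\ge1$, and let $P(z_1,\dots,z_m)\ne0$ be a polynomial or Laurent polynomial over $\mathbb Q$ of width at most $R$. Then $P$ is non-zero at a point of $(\mathbb Q\setminus\{0\})^m$ with at most
$$1+\lceil\log m\rceil\log R$$
distinct coordinates.

*Proof.* After multiplying by a monomial, we may assume that $P$ and the factors in its decompositions are ordinary polynomials.

We partition $\{1,\dots,m\}$ into intervals, called *blocks*, and identify variables only within blocks, always keeping the polynomial non-zero. Initially the blocks are singletons. In each round we merge adjacent blocks in pairs, one pair at a time, possibly leaving the last block alone. After $\lceil\log m\rceil$ rounds one block remains.

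Consider a merge. Let the current variables of the left block be $s_1,\dots,s_p$, and those of the right block be $t_1,\dots,t_{p'}$. Choose an inclusion-maximal set $I\subseteq\{1,\dots,\min(p,p')\}$ such that identifying $s_i$ with $t_i$ for all $i\in I$ leaves a non-zero polynomial $F$. Make these identifications, and let $J=\{1,\dots,\min(p,p')\}\setminus I$.

Regard $F$ as a polynomial in $(s_i,t_i)_{i\in J}$ over the field of rational functions in all its other variables. No earlier identification crossed the boundary between the two blocks. So the decomposition of $P$ at this boundary expresses $F$ as a sum of at most $R$ products $g((s_i)_{i\in J})\,h((t_i)_{i\in J})$.

By maximality of $I$, each substitution $s_i:=t_i$ with $i\in J$ kills $F$. Lemma 6 gives $|J|\le\log R$. The number of variables in the merged block is therefore
$$p+p'-|I|=\max(p,p')+|J|\le\max(p,p')+\log R.$$

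At the end we have a non-zero polynomial in at most $1+\lceil\log m\rceil\log R$ variables. It has a non-root with non-zero rational coordinates, which gives the required point. ∎

## 5. Short witnesses

Let $\Gamma$ be the group of order automorphisms of $\mathbb Q$. For a $\Gamma$-set $X$, let $\operatorname{Lin}X$ be the $\mathbb Q$-vector space with basis $X$. Its *length* is the largest number of strict inclusions in a chain of $\Gamma$-invariant subspaces. We use the following published result.

**Fact** ([2, Lemmas 4.3 and 4.5]). The length of $\operatorname{Lin}X$ is additive over finite disjoint unions. If $\ell_j$ is the length for the set $\binom{\mathbb Q}{j}$ of $j$-element subsets of $\mathbb Q$, then $\ell_j\le1+j\ell_{j-1}$.

Since $\ell_0=1$, we get $\ell_j\le(j+1)!\le(2k)^k$ for $j\le k$.

**Lemma 8.** Let $V$ be a set of $M\ge1$ non-zero rationals. Suppose that some $P_w$ is non-zero at a point with all coordinates in $V$. Then there is a witness of length at most $N(6k^3M)^k$.

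The coordinates of this point need not respect the order of the atoms.

*Proof.* Form a linear order $U$ by filling each gap of $C$ with a copy of $\mathbb Q\times V$, ordered lexicographically. The elements of $U\setminus C$ are triples $(g,a,v)$, where $g$ is a gap, $a\in\mathbb Q$ and $v\in V$. Put $\operatorname{val}(g,a,v)=v$, and $\operatorname{val}(c)=c$ for $c\in C$. Let $\Gamma$ act on the middle coordinate and fix $C$. This action preserves both the order and $\operatorname{val}$.

Evaluate guards using the order of $U$, and weights using $\operatorname{val}$. Put $X=Q\times U^k$. The automaton then defines:

- an initial vector $\iota\in\operatorname{Lin}X$, fixed by $\Gamma$;
- a linear map $T_u$ on $\operatorname{Lin}X$ for each $u\in U$, with $\pi T_u=T_{\pi u}\pi$ for $\pi\in\Gamma$;
- a final linear functional $\eta$.

For $w'=u_1\cdots u_n$, write $T_{w'}=T_{u_n}\cdots T_{u_1}$. Then $\eta(T_{w'}\iota)$ is $P_{w'}$ evaluated at $z_u=\operatorname{val}(u)$.

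This number is non-zero for some $w'$. Indeed, map the $i$-th smallest atom of $w$ to $(g,i,v)$, where $g$ is its gap and $v$ is its coordinate in the given point. This preserves the order type of $w$ over $C$.

An orbit of $X$ is determined by three things:

- the state, with $N$ choices;
- for each register, an element of $C$ or a pair $(g,v)$, with at most $k+(k+1)M\le3kM$ choices;
- the order type of the middle coordinates, with at most $k^k$ choices.

Taking the set of middle coordinates identifies each orbit with $\binom{\mathbb Q}{j}$ for some $j\le k$. By the Fact, $\operatorname{Lin}X$ has length at most
$$\ell=N(3kM)^k\,k^k\,(2k)^k=N(6k^3M)^k.$$

Let $Y_i$ be the span of the vectors $T_{w'}\iota$ with $|w'|\le i$. These subspaces are $\Gamma$-invariant and satisfy $Y_{i+1}=Y_0+\sum_uT_uY_i$. So the chain is constant from its first repetition, and $Y_\ell$ contains every $T_{w'}\iota$.

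Thus $\eta$ does not vanish on $Y_\ell$. Some $w'$ of length at most $\ell$ has $\eta(T_{w'}\iota)\ne0$, and hence $P_{w'}\ne0$. ∎

**Proof of Theorem 2(1).** Let $n$ be the least length of a witness. By Lemma 3, it suffices to show that $n\le L$. We may assume $n\ge2$.

Put $\lambda=\log(4nNDk)$. Each of $N$, $n+k$ and $E(n)$ is at most $2^\lambda$. Lemma 5 gives a witness of length $n$ whose polynomial has width at most $R$, where $\log R\le4k\lambda$.

By Lemma 7, the hypothesis of Lemma 8 holds with $M\le1+4k\lambda^2\le5k\lambda^2$. (If the witness has no atoms, take $M=1$.) Minimality of $n$ gives
$$n\le N(30k^4\lambda^2)^k.\tag{3}$$

Substitute (3) into $\lambda=\log n+\log(4NDk)$, and use $2k\log\lambda\le4k\sqrt\lambda\le\lambda/2+8k^2$:
$$\begin{aligned}\lambda&\le2\log(ND)+2+\log k+k\log30+4k\log k+2k\log\lambda\\&\le2\log(ND)+20k^2+\lambda/2.\end{aligned}$$
Hence $\lambda\le40\beta^2$. Now (3) gives $n\le N(48000\,\beta^8)^k\le N(4\beta)^{8k}$. ∎

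## 6. The algorithm

We apply a parallel zeroness test to an exponentially large finite weighted automaton. Such tests go back to Tzeng [8], and are used to obtain PSPACE bounds in, for example, [9].

We use two standard facts.

- Evaluating Boolean formulas, iterated sums and products of rationals, and powers of rational matrices with unary exponents are computable in uniform NC, hence in polylogarithmic space. Fractions need not be reduced.
- Space-bounded transducers can be composed by recomputing the bits of intermediate results on demand. The space used is the sum of their work spaces, plus a pointer into each intermediate result.

**Proof of Theorem 2(2).** Let $G$ consist of $C$ and $L\,E(L)$ equally spaced points in each gap, with unit spacing in the unbounded gaps. By part 1 and Lemma 3, $W$ is identically zero exactly when
$$Z=\sum_{n=0}^L\ \sum_{w\in G^n}W(w)^2$$
is zero.

On the alphabet $G$, the automaton is an ordinary weighted automaton with state set $Q\times G^k$. Let $\iota$ be its initial column vector, $T_d$ its transition matrices, and $\eta$ its final row vector. By the mixed-product rule for Kronecker products,
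$$Z=\sum_{n=0}^L(\eta\otimes\eta)\Big(\sum_{d\in G}T_d\otimes T_d\Big)^n(\iota\otimes\iota).\tag{4}$$

Put $p=k+\log|W|$. The numbers $L$, $|G|$ and $N|G|^k$, and the bit lengths of all entries in (4), are at most $2^{p^{O(1)}}$. Each entry is obtained by evaluating guards and explicit polynomials at points of $G$. By the two facts above, we can generate the matrices and evaluate (4) in space $p^{O(1)}$. ∎

The output of a polynomial-space transducer is at most exponentially long. This gives the form of the theorem that we apply.

**Corollary 9.** If a polynomial-space transducer maps each instance of a problem to a PWA with polynomially many registers, then zeroness of that PWA is decidable in space polynomial in the instance.

Disjoint union, with separate registers for each summand, closes PWA under linear combinations. So Corollary 9 also decides equality of two such PWA.

## 7. Proof of Theorem 1

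For an ARA $A$, let $\Sigma_A(w)$ be the sum of the outputs of all runs on $w$. We linearise by passing to monomials, as Müller-Olm and Seidl [10] do for affine programs.

**Lemma 10.** From $A$ one can produce, in polynomial space, a PWA with the same registers that computes $\Sigma_A$. This also holds when $A$ is itself produced by a polynomial-space transducer, provided its initial configuration and each individual transition and final rule have polynomial size.

*Proof.* Let $d$ be an exponential bound on the degrees of the output circuits. The PWA has states $(q,\alpha)$, where $\alpha\in\mathbb N^l$ and $|\alpha|=\sum_i\alpha_i\le d$. If $q_0$ is the initial state, $(q_0,\alpha)$ has initial weight $y_{\rm init}^\alpha$. All other initial weights are zero.

For each transition $p\to q$ of $A$, expand
$$(By+f)^\alpha=\sum_{|\alpha'|\le|\alpha|}g_{\alpha',\alpha}(x)\,y^{\alpha'}.$$
Add a transition $(p,\alpha')\to(q,\alpha)$ of weight $g_{\alpha',\alpha}$, with the same guard and register map. For each final rule at $q$ with output $\sum_\alpha h_\alpha(x)y^\alpha$, add a rule at $(q,\alpha)$ with the same guard and weight $h_\alpha$.

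Fix an enabled sequence of transitions of $A$ that ends in $q$ with data vector $y$. By induction, the total weight of its lifts ending in $(q,\alpha)$ is $y^\alpha$. So the lifts of a run have total weight equal to its output, and the PWA computes $\Sigma_A$.

By repeated squaring, every expression to be expanded has a circuit of polynomial size. Represent the value of each gate as an integer polynomial with one common denominator. Its degree, number of monomials and coefficient lengths are at most exponential. The expansion at a gate can therefore be computed from those at its inputs in polynomial space. Composing these transducers to polynomial depth still takes polynomial space. ∎

### (a) Non-zeroness and invariants

Square every output of $A$. Then some run has a non-zero output exactly when $\Sigma_A$ is not identically zero. Apply Lemma 10 and Corollary 9.

For the invariant problem, replace all final rules by one unguarded rule at $q$ with output $\sum_iP_i^2$. The invariant holds exactly when $\Sigma_A$ is identically zero. ∎

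### (b) Bounded ambiguity

**Equivalence.** It suffices to decide whether $A(w)\subseteq A'(w)$ for all $w$, where $A'$ is $b$-ambiguous. Let $\rho$ and $\sigma$ range over the runs of $A$ and $A'$ on $w$, and write $o(\cdot)$ for the output of a run. Put
$$\Delta(w)=\sum_\rho\prod_\sigma\big(o(\rho)-o(\sigma)\big)^2,$$
where an empty product is 1. All summands are non-negative, so $\Delta(w)=0$ exactly when $A(w)\subseteq A'(w)$.

Write each factor $g$ as $1+(g-1)$ and expand. Since there are at most $b$ runs $\sigma$,
$$\Delta(w)=\sum_{j=0}^b\frac1{j!}\ \sum_\rho\ \sum_{\substack{\sigma_1,\dots,\sigma_j\\\text{distinct}}}\ \prod_{i=1}^j\Big(\big(o(\rho)-o(\sigma_i)\big)^2-1\Big).$$

For each $j$, the sum over $\rho,\sigma_1,\dots,\sigma_j$ is the sum of outputs of one ARA. This is the product of $A$ with $j$ copies of $A'$, with the displayed product as its output. Its state also records which pairs of copies have taken different transitions at some step. Its final rules are the tuples of final rules in which every pair not yet recorded uses different rules.

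This ARA can be generated in polynomial space, and it meets the size conditions of Lemma 10 because $b$ is unary. Corollary 9 now decides whether $\Delta$ is identically zero.

**Commutativity.** We follow the reduction in [1]. Let $\pi_1$ swap the first two letters of a word, and let $\pi_2$ move the first letter to the end. Both fix words of length at most 1. They generate all permutations, so it suffices to compare $A$ with automata for $A\circ\pi_1$ and $A\circ\pi_2$.

Both automata treat the empty word as $A$ does. Otherwise they store the first letter in a new register.

- The automaton for $\pi_2$ simulates $A$ on the remaining letters. Each of its final rules combines a transition of $A$ on the stored letter with a final rule of $A$.
- The automaton for $\pi_1$ uses such combined rules on one-letter words. On the second letter it executes two consecutive transitions of $A$, first on the current letter and then on the stored one. It then continues as $A$.

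These constructions have polynomial size and give output-preserving bijections between runs. In particular, they preserve $b$-ambiguity. ∎

### (c) Multisets of outputs

The two constructions just given preserve copyless affine updates and affine outputs. It therefore suffices to decide multiset equivalence of two such automata $A$ and $A'$, allowing several guarded final rules per state.

**Step 1: express outputs as sums of costs.** As in the reachability procedure of [1], we guess the final coefficient of each data variable.

Let $\Lambda$ consist of 0 and all coefficients of data variables in outputs. For a row vector $\mu\in\Lambda^l$, copylessness gives $\mu B\in\Lambda^l$. Use states $(q,\mu)$ with the following affine *costs*.

- Every $(q_0,\mu)$ is initial, with cost $\mu y_{\rm init}$.
- A transition $p\to q$ with update $By+f$ gives transitions $(p,\mu B)\to(q,\mu)$ of cost $\mu f(x)$.
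- A final rule at $q$ with output $\nu y+h_0(x)$ gives a rule at $(q,\nu)$ of cost $h_0(x)$.

Every run lifts uniquely, since its vectors $\mu$ are determined backwards from $\nu$. Its output is the sum of its costs, because $\mu y_{\rm new}=(\mu B)y_{\rm old}+\mu f(x)$.

Let $C$ be the set of initial register values of both automata. Give each automaton read-only registers holding $C$. Split every transition and final rule according to the complete order type of its variables $x_i$. In each cost, replace any variable that this type equates with an element of $C$ by that element.

Finally, multiply all costs in both automata by one common denominator. This does not affect multiset equivalence. The costs now have integer coefficients of polynomial bit length.

**Step 2: pass to affine forms.** Fix an order type $\tau$ of words over $C$, and let $z_1,\dots,z_m$ denote the distinct letters outside $C$. All words of type $\tau$ have the same runs. Each run outputs an affine form $a_0+\sum_ia_iz_i$ with integer coefficients. Let $\mathcal E_\tau(A)$ be the multiset of these forms.

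The automata are multiset equivalent exactly when $\mathcal E_\tau(A)=\mathcal E_\tau(A')$ for all $\tau$. Sufficiency is clear. For necessity, the tuples $z$ realising $\tau$ form a non-empty open subset of $\mathbb Q^m$. This set contains a point at which the finitely many distinct forms take distinct values.

**Step 3: exponentiate.** We encode costs as exponents, as is done for finite alphabets in [11]. Build a PWA $W_A$ of the positive variant. It first reads an extra letter $t$ into a register that is never compared. It then simulates the cost automaton, with each cost $a+\sum_ia_ix_i$ replaced by the weight
$$t^a\prod_ix_i^{a_i}.$$
The initial cost is charged on the extra first transition.

Translate all initial register values by a common amount to make them positive. This is harmless: guards see only the order, and by Step 1 no cost mentions a variable equal to an element of $C$.

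On a positive word $tw$, where $w$ has type $\tau$ over the translated set $C$, we get
$$W_A(tw)=\sum_{(a_0+\sum_i a_iz_i)\in\mathcal E_\tau(A)}t^{a_0}z_1^{a_1}\cdots z_m^{a_m}.$$
For every $\tau$, the tuple $(t,z)$ ranges over a non-empty open set. Distinct Laurent monomials are linearly independent on such a set. Hence $W_A=W_{A'}$ exactly when $\mathcal E_\tau(A)=\mathcal E_\tau(A')$ for all $\tau$.

Both PWA have polynomially many registers and can be written out in polynomial space, even with unary exponents. Corollary 9 applies. ∎

### (d) Weighted register automata

In [2], a letter is a data value with a finite label, and registers may be empty. Weights are constants selected by quantifier-free conditions. The definition includes a non-guessing condition, which together with equivariance has two consequences: all registers start empty, and new register contents come from the old contents and the input.

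Such an automaton translates into a PWA with constant weights. Record the set of empty registers in the state, and use 0 as a dummy initial value. For each source state, label, order type and distinct successor configuration, list one transition with the corresponding weight. Treat final weights likewise.

Encode labels by fixed-length blocks of extra letters, each compared with a read-only register holding 0. Malformed words get value zero. Equality atoms are the special case in which the simulated guards test only equality.

The translation takes polynomial space and adds one register, so Corollary 9 applies. This completes the proof of Theorem 1. ∎

## 8. Limits of the results

If updates may multiply data variables by one another, the model contains polynomial automata, whose zeroness problem is Ackermann-hard [12]. So part (a) does not extend to arbitrary polynomial updates.

Removing the ambiguity bound in (b), or replacing multisets by sets in (c), makes the problems undecidable [1].

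With $k=2j$ registers, an automaton can hold $j$ constants and a $j$-digit counter in base $j$. Running this counter through each of $N$ states gives a shortest witness of length $Nj^j-1$. So when $\log(ND)$ is polynomial in $k$, the bound $Nk^{O(k)}$ of Theorem 2 is optimal up to the constant in the exponent.
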